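\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Stabilization of the complex Langevin method]{Dynamical stabilization of the complex Langevin method: Error bounds uniform in the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the systematic error of the complex Langevin method when a non-holomorphic stabilizing force is added to the drift, for massive lattice scalar fields with a complex action. At weak coupling $\lambda$, the error is controlled by the root mean square of the force plus $e^{-c/\lambda}$, whatever the size of the lattice. It is therefore exponentially small for a force with a suitable threshold, and we prove a lower bound $e^{-C/\lambda}$. For $O(k)$ models with an arbitrary coupling, we obtain an exponentially small error near a real action, provided that the exact expectation is analytic and bounded there. The results apply to the relativistic Bose gas at finite chemical potential, and lead to an Euler scheme whose cost is linear in the volume.
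\end{abstract}
\maketitle

\section{Introduction}

Quantum fields at finite density or in real time lead to expectations $\<O\>$ with respect to a complex weight $e^{-S}$. Sampling from $|e^{-S}|$ and reweighting has a cost that grows exponentially with the volume. This is the sign problem, of which Aarts and Sexty~\cite{AS} give a recent survey. Parisi~\cite{Parisi} and Klauder~\cite{Klauder} proposed to run the Langevin equation in the complexified space and to average holomorphic observables along its trajectory. The method can be very accurate, as Aarts~\cite{Aarts} observed for the relativistic Bose gas. It can also diverge, or converge to a wrong value.

These failures have been approached from two sides. One line of work looks for criteria of correctness. The formal argument of Aarts et al.~\cite{ASS,AJSS} requires some boundary terms to vanish, and it has been refined by Nagata et al.~\cite{NNS}, Scherzer et al.~\cite{SSSS} and Mandl et al.~\cite{MSS}; see Mandl~\cite{Mandl} for a comparison. These criteria are tested on the output of a simulation. Analytic results mostly concern free fields or models with very few variables, see Aarts et al.~\cite{AGS}, Salcedo~\cite{Salcedo} and Cai et al.~\cite{CDK}. The other line of work changes the dynamics. The \emph{dynamical stabilization} of Attanasio and J\"ager~\cite{AJ} adds a force $G$ that pushes the field back towards the real space:
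\begin{equation}\label{sde}
dZ=-\big(\nabla S(Z)+G(Z)\big)\,dt+\sqrt2\,dW ,
\end{equation}
where $W$ is a real Brownian motion.

The force $G$ is not holomorphic, so the formal argument does not apply to~\eqref{sde}. The problem of justifying the method is raised in~\cite[Section VII]{AJ}, and Seiler~\cite[Section 9]{Seiler} describes it as a promising remedy that is not sufficiently understood. The closest work to ours is that of Hansen and Sexty~\cite{HS}, who measure the bias numerically. To our knowledge, no bound on this bias has been proved for an interacting lattice model. We come back to the comparison in Remark~\ref{rk:compare}.

In this paper, we solve the problem for massive scalar fields with a weak quartic coupling $\lambda$. Our first result is that every invariant measure $\nu$ of~\eqref{sde} satisfies, for every polynomial $O$,
\begin{equation}\label{i1}
|\nu(O)-\<O\>|\le C_O\Big(\max_i\|G_i\|_{L^2(\nu)}+e^{-c/\lambda}\Big),
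\end{equation}
where $G_i$ is the force at the site $i$. The constants do not depend on the volume, and the imaginary part of the action need not be small. The first term can be measured during the simulation. It is itself exponentially small if the force only acts when $|\im Z_i|$ exceeds a threshold of order $\lambda^{-1/2}$. Our second result shows that the remaining error is really there. For the Bose gas, at any nonzero chemical potential below the critical value of the free theory, we get for such a force and an explicit local observable
\begin{equation}\label{i2}
e^{-C/\lambda}\le|\nu(O)-\<O\>|\le Ce^{-c/\lambda}.
\end{equation}
In the same regime, the average of the phase of $e^{-S}$ is exponentially small in the volume. Our third result is not perturbative in $\lambda$. For $O(k)$ models at small chemical potential $\mu$, it bounds the error by $C\exp(-c/(\lambda\mu^2))$ for every $\lambda>0$, under the assumption that the exact expectation is bounded and analytic in a disc of radius $4|\mu|$.

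The paper is organized as follows. Section~\ref{sec:frame} contains the hypotheses, the three theorems and the proof of~\eqref{i1}. In Section~\ref{sec:euler}, we study an Euler scheme with decreasing steps and draw a consequence for the method without stabilization. The lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:any} deals with arbitrary couplings. Appendix~\ref{app} gives the moment estimate that we need for the complex measure. The letters $C$ and $c$ stand for positive constants whose value is allowed to vary; numbered constants are fixed.

\section{Framework and main results}\label{sec:frame}

Let $\Lambda=\prod_{s=1}^d\mathbb Z/L_s\mathbb Z$ with $L_s\ge3$, and let $|i-j|$ be the graph distance. A field is an element $z=x+\ii y$ of $(\CC^k)^\Lambda$. The product $z\cdot z'$ is bilinear, $|\cdot|$ is the Hermitian norm or the associated operator norm, and $\nabla$ is the complex gradient. We consider
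\begin{equation*}
S(z)=\frac12\,z\cdot Az+\lambda v(z),\qquad v(z)=\sum_{i\in\Lambda}v_i(z_i),\qquad \lambda>0,
\end{equation*}
under the following hypotheses, where $a,\kappa>0$.

\textbf{H1.} $A$ is a complex symmetric matrix with $\re A\ge\kappa I$. Its $k\times k$ blocks satisfy $A_{ij}=0$ for $|i-j|>1$ and $\sum_j|A_{ij}|\le a$.

\textbf{H2.} Each $v_i$ is a homogeneous polynomial of degree four with complex coefficients of modulus at most $a$, and $\re v_i(x)\ge\kappa|x|^4$ for $x\in\R^k$.

\emph{Constants depend only on $(d,k,a,\kappa)$ and on the parameters written as subscripts.} In particular, they depend neither on $\Lambda$, nor on $\lambda$, nor on the force. The quantities to be computed are
\begin{equation*}
\<O\>=\frac1{\mathcal Z}\int_{(\R^k)^\Lambda}O(x)e^{-S(x)}dx,\qquad \mathcal Z=\int_{(\R^k)^\Lambda}e^{-S(x)}dx,
\end{equation*}
for polynomials $O$ in $z$. We write $\|O\|$ for the sum of the moduli of the coefficients. This norm is bounded independently of $\Lambda$ for a local observable and for its average over the lattice.

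We have $\re(\bar z\cdot\nabla v_i(z))\ge4\kappa|x|^4-C|y|(|x|^3+|y|^3)$ for $z\in\CC^k$. By Young's inequality, we may thus fix a constant $K$ such that
\begin{equation}\label{K}
\re(\bar z\cdot\nabla v_i(z))\ge-K|y|^4,\quad |y||\nabla v_i(z)|\le K(|x|^4+|y|^4),\quad |\nabla^2v_i(z)|\le K|z|^2 .
\end{equation}
We define the radius $R$ by $K\lambda R^2=\kappa/4$.

\begin{definition}
A locally Lipschitz map $G:(\CC^k)^\Lambda\to(\CC^k)^\Lambda$ is an admissible force if, for every $i$ and $z$,
\begin{equation}\label{adm}
\re\big[\bar z_i\cdot(\lambda\nabla v_i(z_i)+G_i(z))\big]\ge-\frac\kappa4|z_i|^2 .
\end{equation}
It is a restoring force if $G_i(z)=\ii g(y_i)$ with $g(y)=\varphi(|y|)y$, where $\varphi\ge0$ is locally Lipschitz, has polynomial growth and satisfies
\begin{equation}\label{phi}
\varphi(r)\ge K\lambda r^2-\kappa/4,\qquad r\ge0.
\end{equation}
\end{definition}

Since $\re(\bar z\cdot\ii g(y))=y\cdot g(y)$, a restoring force is admissible by~\eqref{K}. We have three forces in mind.
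\begin{itemize}
\item The \emph{power force} is the restoring force with $\varphi(r)=\alpha r^6$ and $\alpha\ge16(K\lambda)^3/\kappa^2$. It is the scalar version of the force of degree seven used in~\cite{AJ,HS}.
\item The \emph{threshold force} is the restoring force with $\varphi(r)=\alpha(r^2-R^2)_+$ and $\alpha\ge K\lambda$.
\item The \emph{clipping force} is $G_i(z)=\lambda\nabla v_i(\Pi z_i)-\lambda\nabla v_i(z_i)$, where $\Pi$ is the projection on the ball of radius $R$ in $\CC^k$. It is admissible because $\lambda\nabla v_i\circ\Pi$ is $\kappa/4$-Lipschitz and vanishes at $0$.
\end{itemize}

\begin{theorem}\label{th:main}
There exists $\lambda_0\in(0,1]$ such that the following holds for $\lambda\le\lambda_0$. We have $\mathcal Z\ne0$. For every admissible force, equation~\eqref{sde} does not explode and has at least one invariant probability measure. Every such measure $\nu$ satisfies, for all polynomials $O$ of degree at most $q$,
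\begin{equation}\label{main}
|\nu(O)-\<O\>|\le C_q\|O\|\Big(\max_{i}\|G_i\|_{L^2(\nu)}+e^{-c/\lambda}\Big).
\end{equation}
The right hand side is at most $C_q\|O\|(\alpha+e^{-c/\lambda})$ for the power force. It is at most $C_q\|O\|e^{-c/\lambda}$ for the threshold force with $\alpha\le1$ and for the clipping force.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $\lambda\le\lambda_0$, and assume that $|\im A_{ij}|\ge\beta>0$ for two distinct sites $i,j$. Let $O=\sum_{|l-i|\le1}z_l\cdot\nabla_lS(z)$. Then $\<O\>=k(2d+1)$. For every restoring force with $\varphi\le1$ on $[0,1]$, every invariant measure $\nu$ satisfies
\begin{equation*}
\re\nu(O)-\<O\>\ge e^{-C_\beta/\lambda}.
\end{equation*}
\end{theorem}

For the third result, we consider a family of actions.

\textbf{H3.} We have $v_i(z)=(z\cdot z)^2/4$. The matrix $A=A(\theta)$ is holomorphic in $|\theta|<1$, satisfies \textbf{H1} for each $\theta$, and is real when $\theta$ is real.

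\begin{theorem}\label{th:any}
Assume \textbf{H3}. There exists $\theta_0\in(0,1/8]$ with the following property. Let $\lambda>0$ be arbitrary, let $0<|\theta|\le\theta_0$, and let $O$ have degree at most $q$. Suppose that, for some $B\ge1$,
\begin{equation}\label{analytic}
\mathcal Z(\theta')\neq0\quad\text{and}\quad|\<O\>_{\theta'}|\le B\|O\|\qquad\text{for }|\theta'|\le4|\theta| .
\end{equation}
Then, for the threshold force with any $\alpha\ge K\lambda$, every invariant measure $\nu$ at the parameter $\theta$ satisfies
\begin{equation*}
|\nu(O)-\<O\>_\theta|\le C_qB\|O\|\exp\Big(-\frac{c}{\lambda|\theta|^2}\Big).
\end{equation*}
\end{theorem}

Our guiding example is the relativistic Bose gas of~\cite{Aarts}. Here $k=2$ and, with $e_1,\dots,e_d$ the unit vectors and $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
\begin{align*}
S(z)=\sum_i\Big[&\Big(d+\frac{m^2}2\Big)z_i\cdot z_i+\frac\lambda4(z_i\cdot z_i)^2-\sum_{s<d}z_i\cdot z_{i+e_s}\\
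&-\cosh(\mu)\,z_i\cdot z_{i+e_d}+\ii\sinh(\mu)\,z_i\cdot\epsilon z_{i+e_d}\Big].
\end{align*}
For real $\mu$, we have $\re A\ge m^2-4\sinh^2(\mu/2)$. Thus \textbf{H1} and \textbf{H2} hold, with constants depending on $(d,m,\mu)$, in the whole range $|\mu|<2\operatorname{arcsinh}(m/2)$ where the free theory is stable. Since $|\im A_{i,i+e_d}|=|\sinh\mu|$, Theorems~\ref{th:main} and~\ref{th:lower} give~\eqref{i2} when $\mu\ne0$ and $\lambda$ is small.

Theorem~\ref{th:main} is proved in the next two subsections. The only information that we need on the complex measure is the following proposition, whose proof is postponed to Appendix~\ref{app}.

\begin{proposition}\label{prop:mom}
There exists $\lambda_0\in(0,1]$ such that, for $\lambda\le\lambda_0$, we have $\mathcal Z\ne0$ and
\begin{equation}\label{logZ}
\Big|\log\big(|\mathcal Z|\,|\det(A/2\pi)|^{1/2}\big)\Big|\le C\lambda^{1/2}|\Lambda| .
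\end{equation}
Moreover, every monomial $f$ of degree $n\ge1$ satisfies $|\<f\>|\le(Cn)^{n/2}$.
\end{proposition}

\begin{remark}
The sign problem is severe in this regime. Let $b_s$ be the eigenvalues of $(\re A)^{-1/2}(\im A)(\re A)^{-1/2}$. Applying~\eqref{logZ} to $S$ and to its real part, we get
\[
\frac{|\mathcal Z|}{\int|e^{-S}|}\le e^{C\lambda^{1/2}|\Lambda|}\prod_s(1+b_s^2)^{-1/4}\le\exp\big(C\lambda^{1/2}|\Lambda|-c\operatorname{tr}[(\im A)^2]\big).
\]
For the Bose gas, the trace equals $4|\Lambda|\sinh^2\mu$.
\end{remark}

\subsection{Weighted norms and invariant measures}

We remove the volume from the estimates by exponential weights, as in the Combes--Thomas argument~\cite{CT}. Define $\delta>0$ by $a(e^{\delta/2}-1)=\kappa/4$. For a site $o$, we set
\[
w_j=e^{-\delta|j-o|},\qquad (z,z')_o=\re\sum_jw_j\,\bar z_j\cdot z_j',\qquad |z|_o^2=(z,z)_o .
\]
Note that $|z_o|\le|z|_o$ and $\sum_jw_j\le\sum_jw_j^{1/2}\le C$.

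\begin{lemma}\label{lem:weights}
For every $o$ and $z$,
\begin{equation}\label{coer}
(z,Az)_o\ge\tfrac{3\kappa}4|z|_o^2,\qquad |Az|_o\le C|z|_o .
\end{equation}
Let $\|h\|_1$ be the sum of the moduli of the coordinates of $h$. There is a norm $\|\cdot\|_*$ such that
\begin{equation}\label{star}
\|h\|_1\le\|h\|_*\le C\|h\|_1,\qquad\|e^{-tA}h\|_*\le e^{-\kappa t/2}\|h\|_*,\quad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Since $A$ is symmetric, $\re(\bar z\cdot Az)=\bar z\cdot(\re A)z\ge\kappa|z|^2$. Let $D$ be the multiplication by $w^{1/2}$. Schur's test gives $|A|\le a$ and $|DAD^{-1}-A|\le a(e^{\delta/2}-1)=\kappa/4$, whence~\eqref{coer}. It follows that $|e^{-tA}z|_o\le e^{-3\kappa t/4}|z|_o$. Taking $z$ supported at $j$, we get
\begin{equation}\label{kernel}
|(e^{-tA})_{oj}|\le e^{-3\kappa t/4}e^{-\delta|o-j|/2}.
\end{equation}
Hence $\|e^{-tA}h\|_1\le Ce^{-3\kappa t/4}\|h\|_1$, and $\|h\|_*=\sup_{t\ge0}e^{\kappa t/2}\|e^{-tA}h\|_1$ satisfies~\eqref{star}.
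\end{proof}

Let $b=-\nabla S-G$, and let $\mathcal L=\Delta_x+\re b\cdot\nabla_x+\im b\cdot\nabla_y$ be the generator of~\eqref{sde}.

\begin{lemma}\label{lem:inv}
Let $\lambda>0$ be arbitrary, let $G$ be admissible and let $F_o=\exp(\kappa|z|_o^2/8)$. Then $\mathcal LF_o\le C-F_o$. Equation~\eqref{sde} does not explode and has an invariant probability measure. Every such measure satisfies $\nu(F_o)\le C$, and $\|f\|_{L^2(\nu)}\le(Cn)^{n/2}$ for every monomial $f$ of degree $n\ge1$.
\end{lemma}

\begin{proof}
Let $V=|z|_o^2$. By~\eqref{adm} and~\eqref{coer}, $(z,b(z))_o\le-\kappa V/2$, so that $\mathcal LV\le C-\kappa V$. Since $|\nabla_xV|^2\le4V$, we obtain
\[
\mathcal LF_o\le\tfrac\kappa8\big(C-\tfrac\kappa2V\big)F_o\le C-F_o .
\]
This gives non-explosion and $P_tF_o\le e^{-t}F_o+C$ for the semigroup $P_t$, which is Feller. An invariant measure exists by the Krylov--Bogoliubov theorem. If $\nu$ is invariant, then $\nu(F_o\wedge N)\le\nu((e^{-t}F_o+C)\wedge N)$, and we let $t\to\infty$ and then $N\to\infty$. In particular $\nu(|z_o|^{2n})\le C^nn!$, and H\"older's inequality gives the last claim.
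\end{proof}

\subsection{A recursion for the error}

For a polynomial $u$ in $z$, we set $Lu=\Delta u-\nabla S\cdot\nabla u$, with $\Delta=\nabla\cdot\nabla$. As $u$ is holomorphic, $\mathcal Lu=Lu-G\cdot\nabla u$. Let $\nu$ be an invariant measure with $G\in L^2(\nu)$. An integration by parts, and It\^o's formula together with Lemma~\ref{lem:inv}, give respectively
\begin{equation}\label{SD}
\<Lu\>=0,\qquad\nu(Lu)=\nu(G\cdot\nabla u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertions are contained in Proposition~\ref{prop:mom} and Lemma~\ref{lem:inv}. We may assume that $\mathfrak g=\max_i\|G_i\|_{L^2(\nu)}$ is finite. Let $\mathcal E(f)=\nu(f)-\<f\>$, $E_{-1}=E_0=0$ and
\[
E_n=\sup\Big\{\Big|\mathcal E\Big(\prod_{s=1}^nh_s\cdot z\Big)\Big|:\ \|h_1\|_*,\dots,\|h_n\|_*\le1\Big\},\qquad n\ge1.
\]
Fix such vectors $h_s$ and let $f_t(z)=\prod_{s}(e^{-tA}h_s)\cdot z$. By the symmetry of $A$, we have $\partial_tf_t=-Az\cdot\nabla f_t$, and so $Lf_t=\Delta f_t+\partial_tf_t-\lambda\nabla v\cdot\nabla f_t$. We apply $\mathcal E$, use~\eqref{SD} and integrate in time:
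\begin{equation}\label{duhamel}
\mathcal E(f_0)=\int_0^\infty\big[\mathcal E(\Delta f_t)-\lambda\,\mathcal E(\nabla v\cdot\nabla f_t)-\nu(G\cdot\nabla f_t)\big]dt .
\end{equation}

By~\eqref{star}, each of the $n$ factors of $f_t$ is of the form $h\cdot z$ with $\|h\|_*\le e^{-\kappa t/2}$. The Laplacian replaces two factors by the number $h\cdot h'$, and $|h\cdot h'|\le\|h\|_*\|h'\|_*$. The operator $\nabla v\cdot\nabla$ replaces one factor by $h\cdot\nabla v$. This is a cubic form of norm at most $C\|h\|_1$, and each coordinate is a linear form of $*$-norm at most $C$. The operator $G\cdot\nabla$ replaces one factor by $h\cdot G$, whose norm in $L^2(\nu)$ is at most $\mathfrak g\|h\|_1$. Using Lemma~\ref{lem:inv} for the remaining factors in this last case, we bound the integrand of~\eqref{duhamel} by
\[
ne^{-n\kappa t/2}\big[(n-1)E_{n-2}+C\lambda E_{n+2}+(Cn)^{(n-1)/2}\mathfrak g\big].
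\]
Therefore, there is a constant $C_1$ such that, for all $n\ge1$,
\begin{equation}\label{rec}
E_n\le C_1nE_{n-2}+C_1\lambda E_{n+2}+(C_1n)^{n/2}\mathfrak g,\qquad E_n\le(C_1n)^{n/2}.
\end{equation}
The second inequality comes from Proposition~\ref{prop:mom} and Lemma~\ref{lem:inv}.

Let $\omega_n=(4C_1n)^{n/2}$ and $u_n=\max_{1\le p\le n}E_p/\omega_p$, so that $u_n\le1$. We have $C_1n\,\omega_{n-2}\le\omega_n/4$ for $n\ge3$. We also have
\[
\frac{\omega_{n+2}}{\omega_n}=4C_1(n+2)\Big(1+\frac2n\Big)^{n/2}\le36\,C_1n .
\]
Hence $C_1\lambda\,\omega_{n+2}\le\omega_n/4$ as long as $n\le n_*:=1/(144\,C_1^2\lambda)$. Thus~\eqref{rec} gives
\[
u_n\le\tfrac12u_{n+2}+\mathfrak g,\qquad1\le n\le n_* .
\]
By iteration, $u_q\le2\mathfrak g+2^{-(n_*-q)/2}$, and this is also true when $q>n_*$. Since $|\mathcal E(O)|\le C_q\|O\|u_q$, we get~\eqref{main}.

For the power force, $\mathfrak g\le C\alpha$ by Lemma~\ref{lem:inv}. For the two other forces, $|G_i|\le C|z_i|^3\mathbf 1_{|z_i|>R}$, and the same lemma gives $\mathfrak g\le Ce^{-cR^2}\le Ce^{-c/\lambda}$.
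\end{proof}

\begin{remark}\label{rk:compare}
We compare Theorem~\ref{th:main} with earlier work and state its limits.
\begin{enumerate}
\item The identities~\eqref{SD} with $G=0$ are classical, see~\cite{PG,AJSS}. In~\cite{AJSS,MSS}, exact identities of this kind are combined with bounds on observables to identify the complex measure. Here they hold only up to a defect. We use them up to a degree of order $1/\lambda$, as in the optimal truncation of a perturbation series. No decay of boundary terms and no spectral property of $L$ is assumed.
\item Hansen and Sexty~\cite{HS} monitor the root mean square of the force relative to that of the drift. In a one link model, they observe that its minimum roughly coincides with that of the boundary terms. In our setting, \eqref{main} turns this diagnostic into a bound.
\item The constants are not optimized. Gauge fields, fermion determinants and the condensed phase of the Bose gas are not covered.
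\end{enumerate}
\end{remark}

\section{Approximation with decreasing time steps}\label{sec:euler}

In this section, $\lambda\le\lambda_0$ and $G$ is the clipping force, so that $b_i(z)=-(Az)_i-\lambda\nabla v_i(\Pi z_i)$. By~\eqref{coer},
\begin{equation}\label{contr}
(z-z',b(z)-b(z'))_o\le-\tfrac\kappa2|z-z'|_o^2,\qquad|b(z)-b(z')|_o\le C|z-z'|_o .
\end{equation}
Two solutions driven by the same noise thus approach each other at rate $e^{-\kappa t/2}$ in every norm $|\cdot|_o$, and the invariant measure $\nu$ is unique. Let $\gamma_n=4/(\kappa(n+n_0))$, $t_n=\gamma_1+\dots+\gamma_n$, and
\[
\bar Z^0=0,\qquad\bar Z^n=\bar Z^{n-1}+\gamma_nb(\bar Z^{n-1})+\sqrt2\,\big(W(t_n)-W(t_{n-1})\big).
\]
Schemes with decreasing steps go back to Lamberton and Pag\`es~\cite{LP}. We analyse this one by the method of Alfonsi, Bally and Kohatsu-Higa~\cite[Section 2]{ABK}, which iterates a one step coupling inequality made of a contraction and of an error of higher order in the step.

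\begin{proposition}
There is a constant $n_0$ such that the average $\widehat O_n$ of $n$ independent copies of $O(\bar Z^n)$ satisfies, for $O$ of degree at most $q$,
\[
\big(\E|\widehat O_n-\<O\>|^2\big)^{1/2}\le C_q\|O\|\big(n^{-1/2}+e^{-c/\lambda}\big).
\]
Simulating these copies of $\bar Z^n$ takes at most $Cn^2|\Lambda|$ operations.
\end{proposition}

\begin{proof}
Let $Z$ be the stationary solution driven by $W$. Let $p\ge2$, and let $a_n$ be the $L^p$ norm of $|\bar Z^n-Z(t_n)|_o$. By Lemma~\ref{lem:inv}, $a_0\le C_p$. If $n_0$ is large enough, \eqref{contr} shows that $z\mapsto z+\gamma_nb(z)$ is Lipschitz for $|\cdot|_o$ with constant $(1-\kappa\gamma_n+C\gamma_n^2)^{1/2}\le1-\kappa\gamma_n/4$. For $s\in[t_{n-1},t_n]$, the $L^p$ norm of $|b(Z(s))-b(Z(t_{n-1}))|_o$ is at most $C_p\gamma_n^{1/2}$, because $\sum_jw_j\le C$. Hence
\[
a_n\le(1-\kappa\gamma_n/4)\,a_{n-1}+C_p\gamma_n^{3/2}.
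\]
This reads $(n+n_0)a_n\le(n-1+n_0)a_{n-1}+C_p(n+n_0)^{-1/2}$, and so $a_n\le C_pn^{-1/2}$. The site $o$ is arbitrary, so H\"older's inequality gives $\|O(\bar Z^n)-O(Z(t_n))\|_{L^2}\le C_q\|O\|n^{-1/2}$. In particular, the variance of $O(\bar Z^n)$ is at most $C_q\|O\|^2$. We conclude with Theorem~\ref{th:main}.
\end{proof}

The same coupling shows that the original method is accurate over a very long time.

\begin{corollary}
Let $T\ge1$, $\varepsilon>0$, and let $O$ have degree at most $q$. With probability at least $1-C_q/(T\varepsilon^2)-C|\Lambda|Te^{-c/\lambda}$, the solution $Z^\circ$ of~\eqref{sde} with $G=0$ and $Z^\circ(0)=0$ exists on $[0,T]$ and satisfies
\[
\Big|\frac1T\int_0^TO(Z^\circ(t))\,dt-\<O\>\Big|\le\|O\|\big(\varepsilon+C_qe^{-c/\lambda}\big).
\]
\end{corollary}

\begin{proof}
Let $Z'$ be the clipped solution starting from $0$. It coincides with $Z^\circ$ until the first time $\sigma$ at which $\max_i|Z_i'|=R$. Lemma~\ref{lem:inv} gives $\E F_o(Z'(\sigma\wedge T))\le CT$ for each $o$, so that $\PP(\sigma\le T)\le C|\Lambda|Te^{-\kappa R^2/8}$.

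Let $Z$ be the stationary solution. By contraction, $\|O(Z'(t))-O(Z(t))\|_{L^2}\le C_q\|O\|e^{-\kappa t/2}$. Restarting from $0$ at time $s$, we see that $O(Z(s+t))$ is within the same distance of a variable independent of $Z(s)$. The covariances thus decay exponentially, and the time average of $O(Z')$ is within $C_q\|O\|T^{-1/2}$ of $\nu(O)$ in $L^2$. Chebyshev's inequality and Theorem~\ref{th:main} give the claim.
\end{proof}

\section{A lower bound (restoring forces)}\label{sec:lower}

We prove here Theorem~\ref{th:lower}. The bias of the chosen observable equals the mean of $y\cdot g(y)$ near the site $i$, so that no cancellation can occur. We then show that a fluctuation of size $\lambda^{-1/2}$ at the site $j$ makes the force act.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\mathcal N=\{l:|l-i|\le1\}$, which contains $j$. For $u=z_l\cdot z_l/2$, we have $Lu=k-z_l\cdot\nabla_lS$ and $\re(G\cdot\nabla u)=-y_l\cdot g(y_l)$. Let $Z=X+\ii Y$ be the stationary solution with law $\nu$. By~\eqref{SD}, we have $\<O\>=k(2d+1)$ and
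\[
\re\nu(O)-\<O\>=\E[I],\qquad I=\sum_{l\in\mathcal N}\int_0^1Y_l\cdot g(Y_l)\,dt\ge0 .
\]
It is enough to prove that $\PP(I>1)\ge e^{-C_\beta/\lambda}$.

\textbf{Step 1: change of measure.} Let $\ell=\lambda^{-1/2}\ge1$, and let $f\in\R^k$ be a unit vector with $|(\im A_{ij})f|\ge\beta$. For constants $M$ and $M'$ to be chosen, we set $h_l(t)=tM\ell f\mathbf 1_{l=j}$ and
\[
\tau=1\wedge\inf\Big\{t:\max_{|l-i|\le2}|Z_l(t)|\ge M'\ell\Big\}.
\]
Let $U_l=(\re\nabla_lS(Z)+\dot h_l)\mathbf 1_{t<\tau}$ for $l\in\mathcal N$, and $U_l=0$ otherwise. Then $|U|\le C_{M,M'}\ell$. By Girsanov's theorem, there is a probability $\QQ$ under which $Z(0)$ has law $\nu$ and $\widetilde W=W-2^{-1/2}\int_0^\cdot U\,dt$ is a Brownian motion. Its relative entropy is
\[
H(\QQ|\PP)=\frac14\,\E_\QQ\int_0^1|U|^2dt\le\frac{C_{M,M'}}\lambda .
\]
Since the force is purely imaginary,
\begin{equation}\label{steer}
X_l(t)=X_l(0)+h_l(t)+\sqrt2\,\widetilde W_l(t),\qquad l\in\mathcal N,\ t\le\tau .
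\end{equation}
By Lemma~\ref{lem:inv}, we can fix $C_2$ such that the event
\[
\mathcal A=\Big\{|X_l(0)|+\sqrt2\sup_{t\le1}|\widetilde W_l(t)|\le C_2\text{ for all }l\in\mathcal N\Big\}
\]
satisfies $\QQ(\mathcal A)\ge3/4$.

\textbf{Step 2: choice of $M$.} We work on $\mathcal A\cap\{\tau=1\}\cap\{I\le1\}$. By~\eqref{phi}, we have $y\cdot g(y)\ge K\lambda|y|^4/2-C/\lambda$, so that $\int_0^1|Y_l|^4dt\le C\ell^4$ for $l\in\mathcal N$. Since $\varphi\le1$ on $[0,1]$, we have $|g(y)|\le1+y\cdot g(y)$, so that $\int_0^1|g(Y_i)|dt\le2$. Moreover $|X_l-h_l|\le C_2$ on $\mathcal N$. As $h_i=0$, this gives $\lambda\int_0^1|Z_i|^3dt\le C\ell$. We multiply the equation
\[
\dot Y_i=-\sum_{l\in\mathcal N}\big((\im A_{il})X_l+(\re A_{il})Y_l\big)-\lambda\im\nabla v_i(Z_i)-g(Y_i)
\]
by $t(1-t)$ and integrate over $[0,1]$, with an integration by parts on the left. The contribution of $h_j$ has norm at least $M\beta\ell/12$. All the other terms add up to at most $C_3\ell$, where $C_3$ depends neither on $M$ nor on $M'$. With $M=1+12C_3/\beta$ this is impossible, and therefore $\mathcal A\cap\{\tau=1\}\subset\{I>1\}$.

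\textbf{Step 3: choice of $M'$.} Let $\zeta_l=\ii Y_l$ on $\mathcal N$ and $\zeta_l=Z_l$ elsewhere. We take $o=i$ and set $V=|\zeta|_o^2$. This process only involves the noise outside $\mathcal N$, so its drift under $\QQ$ is at most $C+2(\zeta,b(Z))_o$. By~\eqref{coer},
\[
(\zeta,AZ)_o\ge\tfrac{3\kappa}4V-CV^{1/2}\sum_{l\in\mathcal N}|X_l|.
\]
We use~\eqref{adm} outside $\mathcal N$. For $l\in\mathcal N$, \eqref{K} and~\eqref{phi} give
\[
Y_l\cdot\big(\lambda\im\nabla v_l(Z_l)+g(Y_l)\big)\ge-\tfrac\kappa4|Y_l|^2-K\lambda|X_l|^4 .
\]
The drift of $V$ is thus at most $C\sum_{l\in\mathcal N}(1+|X_l|^2+\lambda|X_l|^4)$. By~\eqref{steer}, we get $\E_\QQ V(\tau)\le C_M\ell^2$.

If $M'\ge2(C_2+M)$, then $V(\tau)\ge e^{-2\delta}(M'\ell)^2/4$ on $\mathcal A\cap\{\tau<1\}$. By Markov's inequality, we can choose $M'$, depending only on $M$, such that this event has $\QQ$-probability at most $1/4$. Then $\QQ(I>1)\ge1/2$. The entropy inequality $\QQ(F)\log(1/\PP(F))\le H(\QQ|\PP)+\log2$, with $F=\{I>1\}$, gives $\PP(I>1)\ge e^{-C_\beta/\lambda}$.
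\end{proof}

\section{Arbitrary coupling ($O(k)$ models)}\label{sec:any}

The recursion~\eqref{rec} is useless when $\lambda$ is not small. Instead, we couple the stationary process with a process that is holomorphic in $\theta$, and we continue the resulting estimate from the real values of $\theta$. The coupling is a contraction only up to a defect, which comes from the rare sites where $|Y_i|>R$.

Under \textbf{H3}, we have $\nabla v_i(z)=(z\cdot z)z$ and $K\ge3$. A direct computation gives
\begin{equation}\label{Ok}
\re\nabla^2v_i(z)\ge-3|y|^2I,\quad y\cdot\im\nabla v_i(z)\ge-|y|^4,\quad\big|\re\nabla v_i(z)-|x|^2x\big|\le3|y|^2|x| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:any}]
Let $r=4|\theta|$ and $M=c_1R/r$, where $c_1\in(0,1/4]$ is chosen in Step 2. We set $\theta_0=c_1^{1/2}/4$, so that $rR\le M$. Note that $M^2$ is a constant multiple of $1/(\lambda|\theta|^2)$. If $M\le1$, the claim follows from Lemma~\ref{lem:inv} and~\eqref{analytic}. We thus assume $M>1$, and we consider parameters $|\theta'|\le r$. Since $A(0)$ is real, the Schwarz lemma gives $|\im A(\theta')x|_o\le Cr|x|_o$.

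\textbf{Step 1: the imaginary part.} By~\eqref{phi}, \eqref{coer} and~\eqref{Ok}, every solution satisfies $\frac12\frac d{dt}|Y|_o^2\le-\frac\kappa2|Y|_o^2+Cr|X|_o|Y|_o$, whatever the real noise that drives it. Hence
\begin{equation}\label{Ybound}
|Y(t)|_o\le e^{-\kappa t/2}|Y(0)|_o+Cr\int_0^te^{-\kappa(t-s)/2}|X(s)|_o\,ds .
\end{equation}
Let $\nu'$ be an invariant measure at the parameter $\theta'$. Taking $L^p$ norms in~\eqref{Ybound} and using Lemma~\ref{lem:inv}, we get $\|y_i\|_{L^p(\nu')}\le Cr\sqrt p$ for all $p\ge1$. Therefore $\nu'(|y_i|>R)\le Ce^{-cM^2}$. Since $\lambda r^2\le C/M^2$, we also have
\begin{equation}\label{rare}
\big\|\lambda|y_i|^2\mathbf 1_{|y_i|>R}\big\|_{L^2(\nu')}\le Ce^{-cM^2}.
\end{equation}

\textbf{Step 2: a holomorphic process.} Let $f$ be a nonconstant monomial of degree at most $q$. Let $T=M^2$, and let $D$ be the set of sites within distance $M^2$ of a site that appears in $f$. We denote by $Z'$ the solution of~\eqref{sde} at the parameter $\theta'$, starting from $0$ and driven by the noise $\mathbf 1_DW$. We define
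\[
dU=-U\,dt+\sqrt2\,\mathbf 1_D\,dW,\quad U(0)=0,\qquad\tau=\inf\{t:\max_i|U_i(t)|\ge M\}.
\]
The time $\tau$ does not depend on $\theta'$. The drift of $e^{|U_i|^2/4}$ is bounded above, so
\begin{equation}\label{tau}
\PP(\tau\le T)\le C|D|Te^{-M^2/4}\le C_qe^{-cM^2}.
\end{equation}
We claim that $|Z_i'(t)|\le CM$ and $|Y_i'(t)|\le R/2$ for all $i$ and all $t\le\tau$.

Let $\sigma$ be the first time at which $\max_i|Y_i'|=R$. The process $\xi=X'-U$ satisfies
\[
\dot\xi=-(\re A)(\xi+U)+(\im A)Y'+U-\lambda\re\nabla v(Z').
\]
Before $\sigma\wedge\tau$, we have $|U|_o\le CM$, $|(\im A)Y'|_o\le CrR\le CM$ and $3\lambda|Y_i'|^2\le\kappa/4$. By Young's inequality, we also have $|X_i'|^2X_i'\cdot\xi_i\ge M^2|\xi_i|^2-CM^4$. With~\eqref{coer} and~\eqref{Ok}, we obtain
\[
\frac12\frac d{dt}|\xi|_o^2\le-\frac\kappa2|\xi|_o^2+CM|\xi|_o-\lambda M^2\big(|\xi|_o^2-CM^2\big).
\]
The right hand side is negative when $|\xi|_o/M$ exceeds some constant. Thus $|X'|_o\le CM$, and~\eqref{Ybound} gives $|Y'|_o\le C_4rM=C_4c_1R$, where $C_4$ does not depend on $c_1$. We choose $c_1$ such that $C_4c_1\le1/2$. Since $o$ is arbitrary, we get $\sigma>\tau$, and the claim follows.

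On $\{\tau>T\}$, the force therefore never acts on $Z'$ before time $T$, for any $|\theta'|\le r$. For a fixed noise, $Z'-U$ then solves an ordinary differential equation that is holomorphic in the unknown and in $\theta'$. As $Z'(T)$ is bounded on this event,
\[
\Phi_f(\theta')=\E\big[\mathbf 1_{\tau>T}\,f(Z'(T))\big]
\]
is holomorphic in $|\theta'|<r$ and continuous up to the boundary.

\textbf{Step 3: coupling.} Let $Z$ be the stationary solution with law $\nu'$ driven by $W$, and let $\zeta=Z-Z'$. Before $\tau$, we have $(Y_i-Y_i')\cdot g(Y_i)\ge0$, because $g(Y_i)=0$ unless $|Y_i|>R\ge|Y_i'|$. The first inequality in~\eqref{Ok}, integrated along a segment, then gives
\[
\re\big[\bar\zeta_i\cdot\big(\lambda\nabla v_i(Z_i)-\lambda\nabla v_i(Z_i')+G_i(Z)\big)\big]\ge-\Big(\frac\kappa4+3\lambda|Y_i|^2\mathbf 1_{|Y_i|>R}\Big)|\zeta_i|^2 .
\]
Let $o$ be a site that appears in $f$. Before $\tau$, the drift of $|\zeta|_o^2$ is at most
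\[
-\kappa|\zeta|_o^2+2k\sum_{i\notin D}w_i+C\sum_iw_i\,\lambda|Y_i|^2\mathbf 1_{|Y_i|>R}\,\big(|Z_i|^2+M^2\big).
\]
By the choice of $D$ and by~\eqref{rare}, the last two terms have expectation at most $Ce^{-cM^2}$. We apply It\^o's formula to $e^{\kappa t}|\zeta|_o^2$ up to time $T\wedge\tau$, and we get
\[
\E\big[\mathbf 1_{\tau>T}|\zeta(T)|_o^2\big]\le Ce^{-\kappa T}+Ce^{-cM^2}\le Ce^{-cM^2}.
\]
With~\eqref{tau}, Lemma~\ref{lem:inv} and the Cauchy--Schwarz inequality, this gives $|\nu'(f)-\Phi_f(\theta')|\le C_qe^{-cM^2}$. We set $\Phi_1=1$ and define $\Phi_O$ by linearity. Then
\begin{equation}\label{almost}
|\nu'(O)-\Phi_O(\theta')|\le C_q\|O\|e^{-cM^2}
\end{equation}
for all $|\theta'|\le r$ and every invariant measure $\nu'$ at the parameter $\theta'$. In particular, $|\Phi_O|\le C_q\|O\|$.

\textbf{Step 4: analytic continuation.} For real $\theta'$, the action is real and its Gibbs measure, carried by $\{y=0\}$, is invariant for~\eqref{sde}. By~\eqref{almost}, the function $\Psi(\theta')=\Phi_O(\theta')-\<O\>_{\theta'}$ is thus bounded by $C_q\|O\|e^{-cM^2}$ on $[-r,r]$. By~\eqref{analytic}, it is holomorphic and bounded by $C_qB\|O\|$ in the disc. In either half disc, the harmonic measure of the diameter seen from a point of modulus $r/4$ is at least $1/2$. Since $\log|\Psi|$ is subharmonic, we get $|\Psi(\theta)|\le C_qB\|O\|e^{-cM^2/2}$; this is the two constants theorem. We conclude by using~\eqref{almost} at $\theta'=\theta$.
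\end{proof}

We do not prove~\eqref{analytic} for every model satisfying \textbf{H3}. Here are two cases in which it holds with $B=C_q$, uniformly in the volume.

\begin{corollary}
Consider the Bose gas with $m>0$ and the threshold force. There is $\mu_1>0$, depending only on $(d,m)$, such that for $0<|\mu|\le\mu_1$, every invariant measure and every $O$ of degree at most $q$ satisfy
\[
|\nu(O)-\<O\>|\le C_q\|O\|\exp\big(-c/(\lambda|\mu|^2)\big)
\]
in each of the following cases:
\begin{enumerate}
\item $\lambda\le\lambda_0$;
\item $\lambda>0$ is arbitrary, the boundary conditions are open in the direction $e_d$, and $O$ is a polynomial in the variables $z_i\cdot z_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
The action is real for imaginary $\mu$, and \textbf{H1} holds uniformly for complex $\mu$ in a small disc. Thus \textbf{H3} holds with $\theta$ a real multiple of $\ii\mu$. In the first case, \eqref{analytic} follows from Proposition~\ref{prop:mom}.

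In the second case, the links between the last and the first time slices are absent. For $\mu=\ii\vartheta$, the remaining links in the direction $e_d$ contribute $-z_i\cdot e^{\vartheta\epsilon}z_{i+e_d}$. Rotating the field on the $t$-th slice by $e^{t\vartheta\epsilon}$ removes $\vartheta$ and leaves $O$ unchanged. The entire functions $\mu\mapsto\mathcal Z$ and $\mu\mapsto\int Oe^{-S}$ are therefore constant. At $\mu=0$, we have $\mathcal Z>0$, and $|\<O\>|\le C_q\|O\|$ by Lemma~\ref{lem:inv}.
\end{proof}

The second case is an exact form of the Silver Blaze property tested in~\cite{Aarts}: the weight depends on $\mu$ while the expectation does not. A deformation of the contour would remove the sign problem there, but the algorithm does not use it.

\appendix
\section{Proof of Proposition~\ref{prop:mom}}\label{app}

We use a standard single scale cluster expansion; see~\cite{AR} for the method and Lohmann~\cite{Lohmann} for complex covariances. We give the details because we need the dependence on the degree. We assume $\lambda\le1$.

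\textbf{Complex Gaussian measures.} If a complex symmetric matrix $B$ satisfies $\re B\ge\alpha'>0$ and $|B|\le\beta'$, then $|B^{-1}|\le1/\alpha'$ and $\re B^{-1}\ge\alpha'/\beta'^2$. Thus $\Gamma=A^{-1}$ satisfies $\re\Gamma\ge c$ and $|\Gamma|\le C$. By~\eqref{kernel}, we also have $\sum_j|\Gamma_{ij}|\le C$.

Let $P\subset\Lambda$, and let $s$ be a real positive semidefinite matrix on $P$ with unit diagonal. Write $s_{ij}=\eta_i\cdot\eta_j$ with real unit vectors $\eta_i$. The matrix $\Gamma^s=(s_{ij}\Gamma_{ij})_{i,j\in P}$ is the compression of $\Gamma\otimes I$ by the isometry $(z_i)\mapsto(z_i\otimes\eta_i)$. Hence $\re\Gamma^s\ge c$ and $|\Gamma^s|\le C$. Let $\E_s$ be the integral against the density $p_s$ with Fourier transform $e^{-\xi\cdot\Gamma^s\xi/2}$. Then
\begin{equation}\label{gauss}
|p_s(x)|=\big|\det(2\pi\Gamma^s)\big|^{-1/2}\,\big|e^{-x\cdot(\Gamma^s)^{-1}x/2}\big|\le C^{|P|}e^{-c|x|^2}.
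\end{equation}
The Fourier transform shows that $p_s$ factorizes when $s$ is block diagonal, and that $\partial_{s_{ij}}\E_sF=\E_s[(\nabla_i\cdot\Gamma_{ij}\nabla_j)F]$ if $F$ is smooth with polynomially bounded derivatives.

\textbf{The expansion.} The forest formula of Brydges--Kennedy and Abdesselam--Rivasseau~\cite{BK,AR} states that a smooth function $\Psi$ of the variables $s_{ij}=s_{ji}$, $i\ne j$, satisfies
\[
\Psi(\mathbf 1)=\sum_{\mathcal F\text{ forest on }\Lambda}\ \int_{[0,1]^{\mathcal F}}\Big(\prod_{ij\in\mathcal F}\partial_{s_{ij}}\Big)\Psi\big(s^{\mathcal F}(t)\big)\,dt .
\]
Here $s_{ij}^{\mathcal F}(t)$ is the minimum of $t$ along the path from $i$ to $j$ in $\mathcal F$, and is zero if there is no such path. With a unit diagonal, these matrices are positive semidefinite. By a cutoff, it is therefore enough that $\Psi$ be smooth near the set of such matrices.

Let $f=\prod_if_i(x_i)$ be a monomial of degree $n$, where $f_i$ has degree $n_i$, and let $J=\{i:n_i\ge1\}$. We apply the formula to $\Psi(s)=\E_s\prod_iF_i$ with $F_i=f_ie^{-\lambda v_i}$. Grouping the forests according to their components, we get
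\begin{equation}\label{polymer}
\det(A/2\pi)^{1/2}\int fe^{-S}dx=\sum_{\text{partitions }\mathcal P\text{ of }\Lambda}\ \prod_{P\in\mathcal P}\rho_f(P),
\end{equation}
where
\[
\rho_f(P)=\sum_{T\text{ tree on }P}\int_{[0,1]^T}\E_{s^T(t)}\Big[\prod_{ij\in T}(\nabla_i\cdot\Gamma_{ij}\nabla_j)\prod_{i\in P}F_i\Big]dt .
\]

By \textbf{H2}, $\re v_i(x+\zeta)\ge-C|\zeta|^4$ for real $x$ and complex $\zeta$. We apply Cauchy's estimate on polydiscs of radius $\lambda^{-1/4}$ if $i\notin J$, and of radius $1$ if $i\in J$. A derivative of order $p$ of $F_i$ is then bounded by $Cp!\lambda^{p/4}$ in the first case, and by $Cp!(1+|x_i|)^{n_i}$ in the second. Let $d_i$ be the degree of $i$ in $T$, and set
\[
\mathcal T(P)=\sum_{T\text{ tree on }P}\ \prod_{i\in P}d_i!\prod_{ij\in T}|\Gamma_{ij}| .
\]
If $|P|\ge2$ or $P\subset J$, then~\eqref{gauss} gives
\begin{equation}\label{activity}
|\rho_f(P)|\le C_5^{|P|}\,\lambda^{|P\setminus J|/4}\,\mathcal T(P)\prod_{i\in P\cap J}(Cn)^{n_i/2}.
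\end{equation}

For $p\ge2$, there are $(p-2)!/\prod_i(d_i-1)!$ trees on $p$ labelled vertices with degrees $d_i$. There are at most $4^p$ sequences of degrees, and $\prod_id_i\le2^p$. Summing over the positions of the vertices, starting from the leaves, and dividing by the $(p-1)!$ labellings, we get $\sum_{P\ni i,|P|=p}\mathcal T(P)\le C^p$. We can thus fix $c_2\in(0,1)$ such that
\begin{equation}\label{treesum}
\sum_{P\ni i}c_2^{|P|}\mathcal T(P)\le1\qquad\text{for all }i.
\end{equation}

\textbf{The partition function.} For $U\subset\Lambda$, let $\Xi_U$ be the sum of $\prod\rho_1(P)$ over the partitions of $U$, with $\Xi_\emptyset=1$. We claim that, for small $\lambda$,
\begin{equation}\label{ratio}
\Xi_U\ne0\quad\text{and}\quad\big|\Xi_U/\Xi_{U\setminus\{i\}}-1\big|\le C\lambda^{1/2}\le1/2,\qquad i\in U .
\end{equation}
We argue by induction on $|U|$, starting from $\Xi_U=\sum_{i\in P\subset U}\rho_1(P)\,\Xi_{U\setminus P}$. Since $|e^{-\lambda v_i}-1|\le\lambda|v_i|$ on $\R^k$, we have $|\rho_1(\{i\})-1|\le C\lambda$. The induction hypothesis gives $|\Xi_{U\setminus P}|\le2^{|P|-1}|\Xi_{U\setminus\{i\}}|$. By~\eqref{activity} and~\eqref{treesum}, the sets with $|P|\ge2$ then contribute at most $(2C_5\lambda^{1/4}/c_2)^2$ to the ratio, provided that $2C_5\lambda^{1/4}\le c_2$. This proves~\eqref{ratio}. With~\eqref{polymer} for $f=1$, it gives $\mathcal Z\ne0$ and~\eqref{logZ}.

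\textbf{The moments.} In~\eqref{polymer}, we fix the family $\mathcal Q$ of the blocks that meet $J$. The sum over the other blocks is $\Xi_{\Lambda\setminus\bigcup\mathcal Q}$. By~\eqref{ratio} and~\eqref{activity},
\[
|\<f\>|\le\sum_{\mathcal Q}\prod_{P\in\mathcal Q}2^{|P|}|\rho_f(P)|\le(Cn)^{n/2}\Big(\frac{2C_5}{c_2}\Big)^{|J|}\sum_{\mathcal Q}\prod_{P\in\mathcal Q}c_2^{|P|}\mathcal T(P).
\]
We attach each block to one site of $J$ that it contains. By~\eqref{treesum}, the last sum is then at most $2^{|J|}$. Since $|J|\le n$, we obtain $|\<f\>|\le(Cn)^{n/2}$. \qed

\begin{thebibliography}{99}
\bibitem{Aarts} G. Aarts, Can stochastic quantization evade the sign problem? The relativistic Bose gas at finite chemical potential, \emph{Phys. Rev. Lett.} 102 (2009), 131601.
\bibitem{AGS} G. Aarts, P. Giudice and E. Seiler, Localised distributions and criteria for correctness in complex Langevin dynamics, \emph{Ann. Physics} 337 (2013), 238--260.
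\bibitem{AJSS} G. Aarts, F. A. James, E. Seiler and I.-O. Stamatescu, Complex Langevin: etiology and diagnostics of its main problem, arXiv:1101.3270.
\bibitem{ASS} G. Aarts, E. Seiler and I.-O. Stamatescu, Complex Langevin method: when can it be trusted?, \emph{Phys. Rev. D} 81 (2010), 054508.
\bibitem{AS} G. Aarts and D. Sexty, Lattice field theories with a sign problem, arXiv:2604.24290.
\bibitem{AR} A. Abdesselam and V. Rivasseau, Trees, forests and jungles: a botanical garden for cluster expansions, in \emph{Constructive Physics}, Lecture Notes in Physics 446, Springer, 1995.
\bibitem{ABK} A. Alfonsi, V. Bally and A. Kohatsu-Higa, Euler-type approximation for the invariant measure: an abstract framework, arXiv preprint, 2025.
\bibitem{AJ} F. Attanasio and B. J\"ager, Dynamical stabilisation of complex Langevin simulations of QCD, arXiv:1808.04400.
\bibitem{BK} D. C. Brydges and T. Kennedy, Mayer expansions and the Hamilton--Jacobi equation, \emph{J. Stat. Phys.} 48 (1987), 19--49.
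\bibitem{CDK} Z. Cai, X. Dong and Y. Kuang, On the validity of complex Langevin method for path integral computations, arXiv:2007.10198.
\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.
\bibitem{PG} G. Guralnik and C. Pehlevan, Complex Langevin equations and Schwinger--Dyson equations, arXiv:0710.3756.
\bibitem{HS} M. W. Hansen and D. Sexty, Testing dynamical stabilization of complex Langevin simulations of QCD, arXiv:2405.20709.
\bibitem{Klauder} J. R. Klauder, Stochastic quantization, \emph{Acta Phys. Austriaca Suppl.} 25 (1983), 251--281.
\bibitem{LP} D. Lamberton and G. Pag\`es, Recursive computation of the invariant distribution of a diffusion, \emph{Bernoulli} 8 (2002), 367--405.
\bibitem{Mandl} M. Mandl, Correctness criteria for complex Langevin, arXiv:2604.12388.
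\bibitem{MSS} M. Mandl, E. Seiler and D. Sexty, Necessary and sufficient conditions for correctness of complex Langevin, arXiv preprint, 2025.
\bibitem{Lohmann} M. Lohmann, Single scale cluster expansions with applications to many boson and unbounded spin systems, arXiv:1411.1107.
\bibitem{NNS} K. Nagata, J. Nishimura and S. Shimasaki, Argument for justification of the complex Langevin method and the condition for correct convergence, \emph{Phys. Rev. D} 94 (2016), 114515.
\bibitem{Parisi} G. Parisi, On complex probabilities, \emph{Phys. Lett. B} 131 (1983), 393--395.
\bibitem{Salcedo} L. L. Salcedo, Does the complex Langevin method give unbiased results?, arXiv:1611.06390.
\bibitem{SSSS} M. Scherzer, E. Seiler, D. Sexty and I.-O. Stamatescu, Complex Langevin and boundary terms, arXiv:1808.05187.
\bibitem{Seiler} E. Seiler, Status of complex Langevin, arXiv:1708.08254.
\end{thebibliography}

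\end{document}
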